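\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Laurent expansions via a geometric series]
{Laurent expansions in the Kronecker cluster algebra via a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Caldero--Zelevinsky formula for the cluster variables of
type $A_1^{(1)}$ from one geometric series. The same expansion gives the
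remaining formulas for the canonical basis and, after a short argument in
linear algebra, the Euler characteristics of the quiver Grassmannians of
all indecomposable representations of the Kronecker quiver.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ} come with
distinguished generators, the \emph{cluster variables}, each of which is a
Laurent polynomial in the initial ones. For the algebra attached to an
acyclic quiver, the coefficients of these Laurent polynomials are
expressed through Euler characteristics of varieties of
subrepresentations, known as \emph{quiver Grassmannians} \cite{CC,CK}.

P.~Caldero and A.~Zelevinsky \cite{CZ} computed these numbers for the
Kronecker quiver, that is, in type $A_1^{(1)}$. Their main theorem
\cite[Theorem~4.1]{CZ} can be stated without any preparation. Starting
with independent variables $x_1$ and $x_2$, define rational functions
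$x_m$ by
\begin{equation}
\label{eq:exchange}
x_{m-1}x_{m+1}=x_m^2+1 \quad (m\in\Z).
\end{equation}
Then, for $n\geq 0$,
\begin{equation}
\label{eq:intro}
x_{n+3}=x_1^{-n-1}x_2^{-n}\Bigl(x_2^{2(n+1)}+
\sum_{q+r\leq n}\binom{n-r}{q}\binom{n+1-q}{r}x_1^{2q}x_2^{2r}\Bigr),
\end{equation}
and $x_{-n}$ is given by the same expression with $x_1$ and $x_2$
interchanged.

Several proofs are known. The original one uses reflection functors, a
stratification of Schubert cells, a count of subsets by connected
components, and Vandermonde's identity. The elementary proofs involve a
linear recursion for the $x_m$, which appears in \cite{SZ}. In \cite{Z},
Zelevinsky brings in a second sequence, proves by induction two identities
linking it to the first, and verifies the closed formulas for both by
another induction. G.~Musiker and J.~Propp \cite{MP} show that $x_m$
enumerates perfect matchings, which they then count through bijections with
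subsets and multisets. Closest to the present note is the approach of
P.~Di~Francesco and R.~Kedem \cite{DK}, who write the generating function
of a $Q$-system as a continued fraction. For \eqref{eq:exchange} this
fraction has three levels, and expanding them in turn also leads to
\eqref{eq:intro}.

We keep the linear recursion and the generating function, neither of which
is new. Our observation is that, with $u=x_1^2$ and $v=x_2^2$, the
denominator of this function is
\begin{equation}
\label{eq:denominator}
(1-ut)(1-vt)-t.
\end{equation}
In the geometric series in powers of the last summand, every term is a
function of $u$ times a function of $v$. These two factors supply the two
binomial coefficients in \eqref{eq:intro}, and the initial term supplies
the exceptional monomial. The proof takes a few lines. It needs no
auxiliary sequence, combinatorial model or continued fraction, and the
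answer does not have to be known beforehand.

For \eqref{eq:intro} alone, the saving over the continued fraction is a
modest one. But \eqref{eq:denominator} also accounts for the other explicit
formulas in \cite{CZ}: its reciprocal gives the Laurent polynomials of the
regular representations, and its logarithm gives the elements of the
canonical basis that are not cluster monomials.

It accounts for the geometric form of the result as well. The Euler
characteristics found in \cite{CZ} were recomputed by G.~Cerulli~Irelli
\cite{CI}, using torus localization followed by the subset count from
\cite{CZ}, and by Cs.~Sz\'ant\'o \cite{Sz}, using Hall algebras and
reflection functors. We show directly that their generating function has
denominator \eqref{eq:denominator}, so that nothing is left to count. To do
so we intersect a variable subrepresentation with a fixed one. This device
goes back to \cite{CC}, and it has been used in much greater generality to
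construct cell decompositions \cite{CEFR,RW}; for cell decompositions in
the Kronecker case see also \cite{CE}. In our situation it requires no
homological algebra. We do not consider the quivers with more than two
arrows, for which \cite{CZ} reproves a case of the theorem in \cite{CK}.

Section~\ref{sec:background} fixes the notation.
Section~\ref{sec:variables} contains the whole proof of \eqref{eq:intro}
(Theorem~\ref{th:variables}). Section~\ref{sec:basis} deals with the
canonical basis (Theorem~\ref{th:basis}), and Section~\ref{sec:reps} with
quiver Grassmannians (Theorem~\ref{th:reps} and Corollary~\ref{cor:chi}).

\section{Background and notation}
\label{sec:background}

The cluster algebra of type $A_1^{(1)}$ is the subring
$\ca\subset\Q(x_1,x_2)$ generated by the elements $x_m$ in
\eqref{eq:exchange}. Being subtraction-free expressions in $x_1$ and $x_2$,
they are all non-zero. Throughout, we write
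\[
u=x_1^2,\quad v=x_2^2,\quad z=\frac{1+u+v}{x_1x_2},
\]
and, for a formal variable $t$,
\[
\tau=x_1x_2t,\quad A=1-ut,\quad B=1-vt.
\]
Thus
\begin{equation}
\label{eq:AB}
1-z\tau+\tau^2=1-(1+u+v)t+uvt^2=AB-t.
\end{equation}
The indices $k,q,r$ run over nonnegative integers. The binomial series reads
\begin{equation}
\label{eq:binomial}
\frac{1}{A^{k+1}}=\sum_q\binom{k+q}{q}u^qt^q,\qquad
\frac{1}{B^{k+1}}=\sum_r\binom{k+r}{r}v^rt^r.
\end{equation}

The rest of this section is needed only in Section~\ref{sec:reps}. A
\emph{representation} $M$ of the Kronecker quiver is a pair of linear maps
$\varphi_1,\varphi_2:M_1\to M_2$ between finite-dimensional complex vector
spaces; we put $d_i=\dim M_i$. Its \emph{dual} $DM$ consists of the
transposed maps $M_2^*\to M_1^*$. A \emph{subrepresentation} $N$ is a pair
of subspaces $N_i\subset M_i$ with
$\varphi_1(N_1)+\varphi_2(N_1)\subset N_2$. Those of dimension
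$\ee=(e_1,e_2)$ form a projective variety $\Gr_\ee(M)$, and we assign to
each of them the \emph{weight} $u^{d_2-e_2}v^{e_1}$. As in \cite{CZ}, let
\begin{equation}
\label{eq:PM}
P_M=\sum_\ee\chi(\Gr_\ee(M))\,u^{d_2-e_2}v^{e_1},\qquad
X_M=x_1^{-d_1}x_2^{-d_2}P_M.
\end{equation}
We use two standard properties of the Euler characteristic $\chi$ of complex
varieties \cite[Section~4.5]{F}. It is additive over finite partitions into
locally closed subvarieties; and a Zariski locally trivial bundle whose
fibers are affine spaces has the same Euler characteristic as its base.

\begin{definition}
For $d_1\geq 0$ and $d_2\in\{d_1,d_1+1\}$, the representation $M(d_1,d_2)$
has bases $a_1,\dots,a_{d_1}$ of $M_1$ and $b_1,\dots,b_{d_2}$ of $M_2$, with
\[
\varphi_1(a_i)=b_i,\qquad \varphi_2(a_i)=b_{i+1}\qquad (b_{d_2+1}=0).
\]
We also let $M(-1,0)$ stand for the zero representation.
\end{definition}

By Kronecker's classification \cite{K}, an indecomposable representation is
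isomorphic to $M(n,n+1)$ or $DM(n,n+1)$ with $n\geq0$, or else arises from
$M(n,n)$ with $n\geq1$ by an invertible linear substitution of the pair
$(\varphi_1,\varphi_2)$. Such a substitution does not change the
subrepresentations. So these three families give the quiver Grassmannians
of all indecomposables; we make no other use of the classification.

\section{Cluster variables}
\label{sec:variables}

\begin{theorem}[{\cite[Theorem~4.1]{CZ}}]
\label{th:variables}
For all $n\geq0$,
\begin{align*}
x_{n+3}&=x_1^{-n-1}x_2^{-n}\Bigl(v^{n+1}+
\sum_{q+r\leq n}\binom{n-r}{q}\binom{n+1-q}{r}u^qv^r\Bigr),\\
x_{-n}&=x_1^{-n}x_2^{-n-1}\Bigl(u^{n+1}+
\sum_{q+r\leq n}\binom{n+1-r}{q}\binom{n-q}{r}u^qv^r\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:exchange},
\[
\frac{x_{m-1}+x_{m+1}}{x_m}=\frac{1+x_m^2+x_{m+1}^2}{x_mx_{m+1}}
=\frac{x_m+x_{m+2}}{x_{m+1}}.
\]
So this ratio does not depend on $m$, and $m=1$ shows that it equals $z$.
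Hence $(1-z\tau+\tau^2)\sum_{n\geq0}x_{n+2}\tau^n=x_2-x_1\tau=x_2A$.
In view of \eqref{eq:AB}, this means that
\begin{equation}
\label{eq:series-x}
\sum_{n\geq0}x_1^nx_2^{n-1}x_{n+2}\,t^n=\frac{A}{AB-t}
=\frac1B+\sum_k\frac{t^{k+1}}{A^{k+1}B^{k+2}}.
\end{equation}
By \eqref{eq:binomial}, the coefficient of $t^{n+1}$ is
\[
x_1^{n+1}x_2^nx_{n+3}
=v^{n+1}+\sum_{k+q+r=n}\binom{k+q}{q}\binom{k+r+1}{r}u^qv^r.
\]
Since $k=n-q-r$, this is the first formula. The second follows by
interchanging $x_1$ and $x_2$, because the relations \eqref{eq:exchange}
are preserved by $x_m\mapsto x_{3-m}$.
\end{proof}

\section{The canonical basis}
\label{sec:basis}

Write $z=\lambda+\lambda^{-1}$ in an extension of $\Q(x_1,x_2)$, and put
\[
s_n=\lambda^n+\lambda^{n-2}+\cdots+\lambda^{-n}\quad(n\geq0),\qquad
z_n=\lambda^n+\lambda^{-n}\quad(n\geq1).
\]
These are the values at $z$ of the normalized Chebyshev polynomials of the
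second and first kind. The canonical basis of $\ca$ constructed in
\cite{SZ} is made up of the $z_n$ and the monomials $x_m^qx_{m+1}^r$. In
\cite{CZ}, the element $s_n$ is defined as $X_{M(n,n)}$; the two definitions
agree by Theorem~\ref{th:reps} below.

\begin{theorem}[{\cite[Theorems~5.2 and~5.4]{CZ}}]
\label{th:basis}
For all $n\geq1$,
\begin{align*}
(x_1x_2)^ns_n&=\sum_{q+r\leq n}\binom{n-r}{q}\binom{n-q}{r}u^qv^r,\\
(x_1x_2)^nz_n&=u^n+v^n\\
&\quad+\sum_{q+r<n}\frac{n}{n-q-r}
\binom{n-1-r}{q}\binom{n-1-q}{r}u^qv^r.
\end{align*}
\end{theorem}

\begin{proof}
Since $(1-\lambda\tau)(1-\lambda^{-1}\tau)=AB-t$ by \eqref{eq:AB}, we have
\begin{equation}
\label{eq:series-s}
\sum_{n\geq0}s_n\tau^n=\frac1{AB-t}=\sum_k\frac{t^k}{(AB)^{k+1}}
\end{equation}
and
\[
\sum_{n\geq1}\frac{z_n\tau^n}{n}=-\log(AB-t)
=-\log A-\log B+\sum_k\frac{t^{k+1}}{(k+1)(AB)^{k+1}}.
\]
Now take the coefficient of $t^n$ using \eqref{eq:binomial}. The monomial
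$u^qv^r$ comes from $k=n-q-r$ in the first sum over $k$, and from
$k=n-1-q-r$ in the second.
\end{proof}

\section{Indecomposable representations of the Kronecker quiver}
\label{sec:reps}

\begin{theorem}[{cf.\ \cite[Theorems~3.2 and~5.2]{CZ}}]
\label{th:reps}
For all $n\geq0$,
\[
X_{M(n,n+1)}=x_{-n},\qquad X_{DM(n,n+1)}=x_{n+3},\qquad X_{M(n,n)}=s_n.
\]
\end{theorem}

The theorem rests on the following recursion.

\begin{proposition}
\label{pr:recursion}
Let $M=M(d_1,d_2)$ with $d_2\geq2$, and let $M'=M(d_1-1,d_2-1)$ and
$M''=M(d_1-2,d_2-2)$. Then
\[
P_M=(1+u+v)P_{M'}-uvP_{M''}.
\]
\end{proposition}

\begin{proof}
Identify $M'$ (resp.\ $M''$) with the subrepresentation of $M$ spanned by
the $a_i$ and $b_i$ with $i\geq2$ (resp.\ $i\geq3$). Because
$\varphi_1(a_i)=b_i$, a subrepresentation $N$ lies in $M'$ (resp.\ $M''$)
as soon as $N_2$ lies in $M'_2$ (resp.\ $M''_2$). We divide each
$\Gr_\ee(M)$ into three locally closed parts, and describe in each part the
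$N$ with a given intersection $N'=N\cap M'$. The weight of $N'$ is always
taken in $M'$.

(1) \emph{$N_2\subset M'_2$.} Then $N=N'$, and the weight of $N$ is $u$
times that of~$N'$.

(2) \emph{$N_2\not\subset M'_2$ and $N_1\subset M'_1$.} Then
$N=(N'_1,N'_2+\C b)$, where $b\in b_1+M'_2$ is arbitrary and is determined
modulo $N'_2$. These $N$ form an affine space and have the same weight
as~$N'$.

(3) \emph{$N_1\not\subset M'_1$.} Then
$N=(N'_1+\C a,\,N'_2+\C\varphi_1(a))$, where $a\in a_1+M'_1$ is determined
modulo $N'_1$. As $\varphi_2(a)\in M'_2$, such a pair is a subrepresentation
exactly when $\varphi_2(a)\in N'_2$. Now $\varphi_2$ maps $a_1+M'_1$ onto
$b_2+M''_2$. So a suitable $a$ exists if and only if
$N'_2\not\subset M''_2$, that is, $N'\not\subset M''$. In that case these
$N$ form an affine space, and their weight is $v$ times that of~$N'$.

The affine spaces in (2) and (3) vary in a locally trivial way. Indeed, for
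$N'$ of fixed dimension, $M_2/N'_2$ and $\varphi_2^{-1}(N'_2)/N'_1$ are the
fibers of two vector bundles (the second because $\varphi_2(M_1)=M'_2$). Our
affine spaces are cut out of them by setting the coefficient of $b_1$,
respectively $a_1$, equal to~$1$.

The subrepresentations $N'\subset M''$ contribute $uP_{M''}$ to $P_{M'}$.
Adding up the three parts, we therefore get
\[
P_M=uP_{M'}+P_{M'}+v\,(P_{M'}-uP_{M''}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reps}]
The representations $0$, $M(0,1)$ and $M(1,1)$ have one, two and three
subrepresentations, and their polynomials $P_M$ are $1$, $1+u$ and $1+u+v$.
So Proposition~\ref{pr:recursion} and \eqref{eq:AB} give
\[
\sum_{n\geq0}P_{M(n,n)}t^n=\frac{1}{AB-t},\qquad
\sum_{n\geq0}P_{M(n-1,n)}t^n=\frac{B}{AB-t}.
\]
The first series is \eqref{eq:series-s}, and the second is
\eqref{eq:series-x} with $x_1$ and $x_2$ interchanged. Hence
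$X_{M(n,n)}=s_n$ and $X_{M(n,n+1)}=x_{-n}$. Finally,
$N\mapsto(N_2^\perp,N_1^\perp)$ identifies $\Gr_\ee(M)$ with
$\Gr_{(d_2-e_2,\,d_1-e_1)}(DM)$. Thus $X_{DM}(x_1,x_2)=X_M(x_2,x_1)$, which
gives the remaining equality.
\end{proof}

Comparing \eqref{eq:PM} with Theorems~\ref{th:variables}
and~\ref{th:basis}, we can read off all the Euler characteristics.

\begin{corollary}
\label{cor:chi}
Let $M$ be indecomposable of dimension $(d_1,d_2)$, and let $\ee$ satisfy
$0\leq e_i\leq d_i$ and differ from $(0,0)$ and $(d_1,d_2)$. Then
$\chi(\Gr_\ee(M))=0$ if $e_1>e_2$, and otherwise
\[
\chi(\Gr_\ee(M))=\binom{d_2-e_1}{d_2-e_2}\binom{e_2+d_1-d_2}{e_1}.
\]
\end{corollary}

Two further comments relate the geometry to the series.

\begin{remark}
The summation index in \eqref{eq:series-s} has a geometric meaning. With
$n=d_2$, $q=d_2-e_2$ and $r=e_1$, we have $k=n-q-r=e_2-e_1$. So the
geometric series sorts the subrepresentations by $\dim N_2-\dim N_1$.
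\end{remark}

\begin{remark}
The same three cases give the point counts of \cite[Section~4]{Sz} over a
field with $\ell$ elements. Fix $\varepsilon\in\{0,1\}$, put $d=k+q+r$, and
let $c(k,q,r)$ be the number of subrepresentations of dimension $(r,k+r)$ in
$M(d-1+\varepsilon,d)$. For $d\geq2$ we have
$\dim\ker\varphi_2=\varepsilon$, so the affine spaces in (2) and (3) have
dimensions $q$ and $k-1+\varepsilon$. Thus, for $k\geq1$ and $d\geq2$,
\begin{align*}
c(k,q,r)&=c(k,q-1,r)+\ell^qc(k-1,q,r)\\
&\quad+\ell^{k-1+\varepsilon}\bigl(c(k,q,r-1)-c(k,q-1,r-1)\bigr),
\end{align*}
where terms with a negative argument are zero. Clearly $c(1,0,0)=1$. If
$k=0$, then $\varphi_2(N_1)\subset N_2=\varphi_1(N_1)$. For $\varepsilon=0$
this forces $N=0$, as one sees from the largest $i$ such that $a_i$ occurs
in a vector of $N_1$. For $\varepsilon=1$ it says that $N_2$ is invariant
under a Jordan block. So $c(0,q,r)$ equals $\delta_{r,0}$ in the first case
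and $1$ in the second.

Now the Gaussian binomial coefficients $g(k,q)=\gauss{k+q}{q}_\ell$ and
$h(k,r)=\gauss{k+r-1+\varepsilon}{r}_\ell$, with $\gauss{-1}{0}_\ell=1$,
obey the Pascal rules
\begin{align*}
g(k,q)-g(k,q-1)&=\ell^qg(k-1,q),\\
h(k,r)-\ell^{k-1+\varepsilon}h(k,r-1)&=h(k-1,r).
\end{align*}
The product of these two rules is the recursion above, and the initial
values agree. Hence $c(k,q,r)=g(k,q)\,h(k,r)$.
\end{remark}

\end{document}
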